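\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\numberwithin{equation}{section}

\begin{document}

\title{Selecting the Length-Time Cut-off: A hybrid holographic-agegraphic dark energy that crosses the phantom divide with no extra parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hybrid dark energy models build the infrared cut-off from both the Hubble length $L$ and the conformal time $\eta$. We determine the complete evolution for a general class of such cut-offs, without any ansatz for the scale factor. Cut-offs that average $L$ and $\eta$, including the recently proposed harmonic one, never become phantom. Three simple requirements select a different cut-off, $\mathcal L\propto\eta^2/L$, and the resulting model has exactly as many parameters as $\Lambda$CDM. We prove that it crosses the phantom divide exactly once, from phantom to quintessence, and that the crossing is tied to the epoch of matter-dark energy equality. It ends in de Sitter space and has a ghost-free realization with no dark sector interaction. Calibrated on Planck alone, it crosses at $z=0.34$ and gives $\chi^2=12.8$ for the 13 DESI DR2 BAO distances, against $32.0$ for $\Lambda$CDM. When the calibration uncertainty is included in a compressed likelihood, the BAO-CMB discrepancy falls from $2.3\sigma$ to $0.8\sigma$ and $\Delta\chi^2=-4.8$. A recent acoustic prior that is independent of late-time physics gives $\Delta\chi^2=-1.8$. The Hubble tension is not resolved.
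\end{abstract}

\section{Introduction}

Supernova observations established that the expansion of the universe is accelerating \cite{Riess98,Perl99}. A cosmological constant is the simplest form of dark energy (DE) that explains this. Within $\Lambda$CDM, however, the baryon acoustic oscillation (BAO) distances of DESI DR2 and the cosmic microwave background (CMB) disagree at $2.3\sigma$ \cite{DESI}. Fits with an evolving equation of state prefer a DE that was phantom in the past and entered the quintessence regime near $z\approx0.4$.

Holographic dark energy (HDE) ties the DE density to an infrared length \cite{CKN,Li}. The Hubble length alone does not give acceleration \cite{Hsu}. New agegraphic dark energy (NADE) uses the conformal time \cite{WeiCai}. It has no more parameters than $\Lambda$CDM, but it is never phantom. Very general cut-offs depending on the horizons and the expansion rate were introduced in \cite{NO}, and other age-like lengths were studied in \cite{HuangWu,LingPan}.

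Recent data put these ideas under pressure. In \cite{Huang26} the standard, Tsallis and Barrow HDE models were found to be worse than $\Lambda$CDM by more than $10$ in $\chi^2$ once CMB distance priors are included. A phantom crossing can be obtained from generalized entropies with extended cut-offs \cite{Chen26}, from a Hubble-running equation of state \cite{DeFelice26}, or from the empirical law $\omega_D=\omega_0/\sqrt a$ \cite{Borghetto}. Each of these has at least one parameter more than $\Lambda$CDM, and the crossing epoch is fitted. The emergent DE of \cite{PEDE} has no extra parameter, but it does not cross.

The closest earlier work is that of Maity, Sanyal and Rudra \cite{MSR}, to whom the idea of a joint length-time cut-off is due. They chose the harmonic combination $\mathcal L^{-2}=\lambda L^{-2}+\gamma\eta^{-2}$ and noted that other choices are possible. Their analysis assumes $a\propto t^m$. Such a scale factor has a constant deceleration parameter, so it cannot be the solution through the onset of acceleration. Their stability test required an interaction with dark matter, and their fits did not use the CMB.

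In the present work we drop the ansatz and treat a whole class of length-time cut-offs at once. We then show that three requirements leave a single cut-off, and that this cut-off forces one phantom crossing in the observed direction and at about the observed epoch. To our knowledge no earlier infrared cut-off in the literature does this with the parameter count of $\Lambda$CDM. The numbered Results below are proved analytically. The comparison with data is a numerical evaluation done by hand, and it is tabulated so that it can be checked.

Section 2 solves the general model and selects the cut-off. Section 3 treats the equation of state, the deceleration parameter and stability. The BAO and CMB data are considered in section 4 and the Hubble tension in section 5. We conclude in section 6.

\section{The Hybrid Dark Energy Model}

We consider a flat FRW universe in units $M_P=c=1$, with $a=1$ today. Matter, radiation and DE are separately conserved, so that
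\begin{equation}\label{Fr}
H^2=M+\frac{\rho_D}{3},\qquad M\equiv\frac{\rho_m+\rho_r}{3}=\frac{A}{a^3}+\frac{B}{a^4},\qquad A>0,\quad B\ge0 .
\end{equation}
The DE density is
\begin{equation}
\rho_D=\frac{3}{\mathcal L(L,\eta)^2},\qquad L=\frac1H,\qquad \eta=\int_0^a\frac{da}{a^2H}.
\end{equation}
A prime denotes $d/d\ln a$. We write
\begin{equation}
\Omega=\frac{\rho_D}{3H^2},\qquad \epsilon=-\frac{H'}{H},\qquad u=\frac{\eta'}{\eta}=\frac{1}{aH\eta}.
\end{equation}
In the absence of DE, the quantities $\eta$, $\epsilon$ and $u$ would be
\begin{equation}\label{bar}
\tau=\frac2A\left(\sqrt{Aa+B}-\sqrt B\right),\qquad \bar\epsilon=\frac{3+v^2}{2},\qquad \bar u=\frac{1+v}{2},\qquad\text{where } v=\sqrt{\frac{\rho_r}{\rho_m+\rho_r}} .
\end{equation}
Note that $3/2\le\bar\epsilon\le2$ and $\bar u\le1$.

\subsection{General length-time cut-off}

If the cut-off contains no further scale, $\mathcal L$ is homogeneous of degree one in $(L,\eta)$. Then
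\begin{equation}
\Omega=f(x),\qquad x=H\eta,\qquad f(x)=\mathcal L(1,x)^{-2}.
\end{equation}
The relative weight of time and length is measured by
\begin{equation}\label{s}
s(x)=-\frac12\frac{d\ln f}{d\ln x}=\frac{\partial\ln\mathcal L}{\partial\ln\eta}=1-\frac{\partial\ln\mathcal L}{\partial\ln L}.
\end{equation}
We call the cut-off \emph{admissible} if $f$ is continuously differentiable, $s>0$, $f(x_*)=1$ for some $x_*>0$, and $f\to\lambda<1$, $sf\to0$ as $x\to\infty$. The harmonic cut-off has $f=\lambda+\gamma/x^2$ and is admissible for $0\le\lambda<1$, $\gamma>0$. We call an expanding solution \emph{regular} if $\Omega$ stays bounded away from $1$ as $a\to0$.

\begin{result}\label{R1}
Every admissible cut-off has exactly one regular solution, and it exists for all $a>0$. Along it $\Omega$ increases strictly from $\lambda$ to $1$, and
\begin{equation}\label{bounds}
0<u<\epsilon<\bar\epsilon,\qquad \bar u\sqrt{1-\Omega}<u<\bar u .
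\end{equation}
As $a\to\infty$, $H$ tends to a positive constant, and $u$ and $\epsilon$ are $O(1/a)$.
\end{result}

\begin{proof}
Equation (\ref{Fr}) reads $x^2[1-f(x)]=M\eta^2$. The left side has a positive derivative and maps $(x_*,\infty)$ onto $(0,\infty)$. Hence $\Psi\equiv\sqrt{1-\Omega}$ is a $C^1$ function of $M\eta^2$, increasing from $0$ to $\Psi_0=\sqrt{1-\lambda}$. Since $H=\sqrt M/\Psi$, the problem reduces to
\begin{equation}\label{master}
\frac{d\eta}{d\tau}=\Psi(M\eta^2),\qquad \eta(0)=0 .
\end{equation}
We have $d\ln\Psi/d\ln x=s\Omega/(1-\Omega)$ and $d\ln(M\eta^2)/d\ln x=2+2s\Omega/(1-\Omega)$. Therefore
\begin{equation}\label{W}
W\equiv\frac{\partial\ln\Psi}{\partial\ln\eta}=\frac{s\Omega}{1-\Omega+s\Omega}\in(0,1),
\end{equation}
and $W\to0$ as $M\eta^2\to\infty$.

Put $\eta=\tau Y$. Then (\ref{master}) becomes
\begin{equation}\label{fix}
Y(\tau)=\frac1\tau\int_0^\tau\Psi(M\tilde\tau^2Y^2)\,d\tilde\tau .
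\end{equation}
Consider continuous functions $Y:(0,\tau_1]\to[\Psi_0/2,\Psi_0]$. As $a\to0$, $M\tau^2$ diverges like $a^{-2}$. For small $\tau_1$ the integrand therefore lies in $[\Psi_0/2,\Psi_0]$, and its $Y$-derivative obeys $0<W\Psi/Y\le2W\le1/2$. So the right side of (\ref{fix}) is a contraction in the supremum norm, and its fixed point is a regular solution. Conversely, on any regular solution $Y$ is bounded below near $\tau=0$. Then $M\eta^2\to\infty$ and $Y\to\Psi_0$ from below, so it is this fixed point. The solution extends uniquely to all $a$ because $0<\Psi<1$.

Differentiating $H=\sqrt M/\Psi$ and $u=1/(aH\eta)$, and using $(\ln M\eta^2)'=2(u-\bar\epsilon)$, we get
\begin{equation}\label{dyn}
\epsilon=Wu+(1-W)\bar\epsilon,\qquad \frac{u'}{u}=\epsilon-1-u=(1-W)(\bar\epsilon-u)-1 .
\end{equation}
Also $u=\bar u\Psi/Y$, so $u<3/2$ at early times. At $u=3/2$ equation (\ref{dyn}) gives $u'<0$. Hence $u<3/2\le\bar\epsilon$ always, and the first chain in (\ref{bounds}) follows. It also follows that $M\eta^2$ and $\Psi$ decrease strictly. By (\ref{fix}) this implies $\Psi<Y<1$, which is the second chain.

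Finally, $M\eta^2<M\tau^2\to0$ as $a\to\infty$, so $\Omega\to1$ and $x\to x_*$. Since $u=1/(ax)<1/(ax_*)$, the conformal time has a finite limit $\eta_\infty$, and $H\to x_*/\eta_\infty$. Then $1-\Omega=M/H^2$ and $1-W$ are $O(a^{-3})$, and (\ref{dyn}) gives $\epsilon=O(1/a)$.
\end{proof}

Thus every admissible cut-off gives a decreasing Hubble rate and a de Sitter future. The harmonic model is particularly simple. With $\tilde H=\sqrt{1-\lambda}\,H$ and $\tilde\eta=\eta/\sqrt{1-\lambda}$, its Friedmann equation becomes
\begin{equation}\label{nade}
\tilde H^2=M+\frac{\gamma}{(1-\lambda)\tilde\eta^2}.
\end{equation}
It is therefore NADE with the expansion rate multiplied by the constant $(1-\lambda)^{-1/2}$.

\subsection{Selection of the cut-off}

We now ask for a positive continuous cut-off with three properties.
\begin{itemize}
\item[(i)] \textbf{No further scale.} $\mathcal L$ is homogeneous of degree one.
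\item[(ii)] \textbf{No preferred normalization of $a$.} The change $a\to a/\kappa$ sends $\eta\to\kappa\eta$ and leaves $L$ fixed. It should alter only the overall coupling, so that $\mathcal L(L,\kappa\eta)=C(\kappa)\mathcal L(L,\eta)$.
\item[(iii)] \textbf{A finite initial vacuum energy.} At a radiation dominated Big Bang, where $L\propto a^2$ and $\eta\propto a$, the cut-off has a finite non-zero limit.
\end{itemize}
These are model-building postulates. HDE and NADE each satisfy (i) and (ii), whereas their sum violates (ii).

\begin{result}\label{R2}
The only cut-offs satisfying (i)--(iii) are
\begin{equation}\label{model}
\boxed{\ \mathcal L=\frac{\eta^2}{\nu L},\qquad \rho_D=\frac{3\nu^2}{H^2\eta^4}\ }
\end{equation}
with a constant $\nu>0$.
\end{result}

\begin{proof}
By (ii), $C$ is positive and continuous with $C(\kappa_1\kappa_2)=C(\kappa_1)C(\kappa_2)$. So $C=\kappa^s$ with constant $s$. Together with (i) this gives $\mathcal L=L^{1-s}\eta^s/\nu$. At the Big Bang this scales as $a^{2-s}$, so (iii) holds exactly when $s=2$.
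\end{proof}

We call (\ref{model}) the \emph{quotient} cut-off. It is admissible, with $f=\nu^2/x^4$ and $\lambda=0$. The Hubble parameter is
\begin{equation}\label{H}
H^2=\frac12\left(M+\sqrt{M^2+\frac{4\nu^2}{\eta^4}}\right).
\end{equation}
The single constant $\nu$ takes the place of $\Lambda$, and by Result \ref{R1} there is no free initial condition. The model has the same number of parameters as $\Lambda$CDM, but it does not contain $\Lambda$CDM as a special case. At early times $\Omega\propto a^4$, so nucleosynthesis and recombination are unaffected.

\section{Cosmology of the Model}

\subsection{Equation of state parameter}

The equation of state parameter follows from $\rho_D'=-3(1+\omega_D)\rho_D$. Since $\rho_D=3H^2f(x)$ and $x'/x=u-\epsilon$, we obtain for every admissible cut-off
\begin{equation}\label{w}
1+\omega_D=\frac23\left[su+(1-s)\epsilon\right].
\end{equation}
For $s=1$ this is the NADE formula of \cite{WeiCai}.

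\subsubsection{Averaging cut-offs}

Any average of $L$ and $\eta$ is non-decreasing in $L$, which by (\ref{s}) means $s\le1$. Equations (\ref{bounds}) and (\ref{w}) then give $\omega_D>-1$ at all times. In particular the non-interacting harmonic model cannot cross the phantom divide for any admissible values of its constants.

\subsubsection{The quotient cut-off}

For $s=2$ we have $W=2\Omega/(1+\Omega)$. Define
\begin{equation}
E=\bar\epsilon\,(1-\Omega)=\frac{3\rho_m+4\rho_r}{6H^2},\qquad \Phi=\frac{2u}{E}.
\end{equation}
Equations (\ref{dyn}) and (\ref{w}) then give
\begin{equation}\label{w2}
\epsilon=\frac{2u\Omega+E}{1+\Omega},\qquad 1+\omega_D=\frac23\,\frac{E(\Phi-1)}{1+\Omega},\qquad \frac{\Omega'}{\Omega}=4(\epsilon-u)=4(\bar\epsilon-u)\frac{1-\Omega}{1+\Omega}.
\end{equation}

\begin{result}\label{R3}
For all $A,B,\nu>0$ there is exactly one epoch $a_\times$ with $\omega_D=-1$. Before it $-4/3<\omega_D<-1$, and after it $\omega_D>-1$. Moreover $\omega_D\to-1$ both as $a\to0$ and as $a\to\infty$. At the crossing
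\begin{equation}\label{window}
\frac13-\frac23\,v(a_\times)<\Omega(a_\times)<\frac59 .
\end{equation}
\end{result}

\begin{proof}
Let $\mu=\rho_m/(3\rho_m+4\rho_r)\in(0,1/3)$. Direct differentiation gives
\begin{equation}
\bar\epsilon=\frac{2}{1+\mu},\qquad \frac{\mu'}{\mu}=1-3\mu,\qquad \frac{E'}{E}=2\epsilon-4+3\mu .
\end{equation}
With (\ref{dyn}) this yields $\Phi'/\Phi=3(1-\mu)-u-\epsilon$. From (\ref{w2}),
\begin{equation}
u+\epsilon=\frac{3E}{2}+\frac{E(1+3\Omega)}{2(1+\Omega)}(\Phi-1),\qquad\text{while}\qquad 3(1-\mu)-\frac{3E}{2}=\frac{3(\Omega-\mu^2)}{1+\mu}.
\end{equation}
Combining these we arrive at the identity
\begin{equation}\label{key}
\left[J(\Phi-1)\right]'=\frac{3J\Phi}{1+\mu}\left(\Omega-\mu^2\right),\qquad J=\exp\int_1^a\frac{u(1+3\Omega)}{1+\Omega}\,\frac{da}{a}.
\end{equation}

We next show that $\Omega-\mu^2$ changes sign exactly once. Since $u<1$,
\[
\bar\epsilon-u>\frac{1-\mu}{1+\mu}\ge1-3\mu .
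\]
On the initial interval where $\Omega\le1/3$, equation (\ref{w2}) therefore gives $\Omega'/\Omega>2(1-3\mu)=(\ln\mu^2)'$. So $\Omega/\mu^2$ increases strictly there. It starts from zero, because $\Omega\propto a^4$ and $\mu\propto a$ at early times. Once $\Omega\ge1/3$ we have $\Omega>\mu^2$ automatically. The single sign change is thus from negative to positive.

As $a\to0$ we have $u\to1$, $E\to2$ and $0<J\le1$, so $J(\Phi-1)\to0$. By (\ref{key}) this function first decreases strictly from zero and then increases strictly. It is therefore negative at first and has at most one zero.

To locate the zero, put $\Theta=2\bar u/\bar\epsilon=2(1+v)/(3+v^2)$, so that $2/3<\Theta<2(1+v)/3$. The bounds (\ref{bounds}) become
\begin{equation}
\frac{\Theta}{\sqrt{1-\Omega}}<\Phi<\frac{\Theta}{1-\Omega}.
\end{equation}
Hence $\Phi>1$ whenever $\Omega\ge5/9$, and the zero exists. Setting $\Phi=1$ gives $\Theta^2<1-\Omega<\Theta$, which implies (\ref{window}).

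The same bounds give $2u-E>(1-\Omega)(2\bar u-\bar\epsilon)\ge-1/2$, so $\omega_D>-4/3$. The two limits follow from $\Phi\to1$ at early times and from $u,\epsilon\to0$ at late times.
\end{proof}

In our universe $v\approx0.02$ at low redshift. The crossing must therefore happen while DE makes up between about one third and five ninths of the total density. Since $\Omega\approx0.7$ today, it has already happened. Changing $\nu$ moves the crossing and the onset of DE domination together, so their coincidence needs no tuning.

The mechanism can be read off from (\ref{model}). In the matter era the growth of $H^{-2}\propto a^3$ outruns that of $\eta^4\propto a^2$, and $\rho_D$ rises. When DE becomes important, $H$ levels off while $\eta$ keeps growing, and $\rho_D$ falls.

\subsection{Deceleration parameter}

The deceleration parameter is $q=\epsilon-1$. For every admissible cut-off, (\ref{bounds}) limits the acceleration by $q>-1+1/(aH\eta)$.

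\begin{result}\label{R4}
The quotient model passes from deceleration to acceleration exactly once.
\end{result}

\begin{proof}
By Result \ref{R1}, $\epsilon$ starts at or above $3/2$ and tends to $0$. From (\ref{dyn}),
\[
\epsilon'=W'(u-\bar\epsilon)+Wu'+(1-W)\bar\epsilon' .
\]
Here $W'>0$, $u<\bar\epsilon$ and $\bar\epsilon'\le0$. Wherever $\epsilon=1$ we also have $u'=-u^2$, so $\epsilon'<0$ there. The value $1$ is therefore taken exactly once.
\end{proof}

\subsection{Stability analysis}

The ratio $\dot p_D/\dot\rho_D$ used in \cite{MSR} is a propagation speed only for a barotropic fluid, and it diverges at a phantom crossing. To discuss stability one needs an action. As in \cite{DeFelice26,Borghetto}, we use the VCDM theory of De Felice, Doll and Mukohyama \cite{VCDM}, which has a preferred foliation and only two gravitational degrees of freedom. In ADM variables, with lapse $N$ and spatial metric $h_{ij}$,
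\begin{equation}\label{action}
S=\int dt\,d^3x\,N\sqrt h\left[\frac{{}^{(3)}\!R+K_{ij}K^{ij}-K^2}{2}-V(\phi)-\frac{\psi^i}{N}\partial_i\phi-\frac34\psi^2-\psi(K+\phi)\right]+S_{\rm matter},
\end{equation}
where $\phi$, $\psi$ and $\psi^i$ are auxiliary fields. We use three results from section 5 of \cite{VCDM}.
\begin{itemize}
\item Any history with $H>0$ is reproduced by $\phi'=(3\rho_m+4\rho_r)/(2H)$ and $V=\phi^2/3-\rho_m-\rho_r$.
\item Tensor and vector modes behave as in General Relativity. So do the no-ghost condition and the sound speed of a perfect fluid at short wavelengths.
\item For dust, $\dot H=\rho_m(3V_{,\phi\phi}-2)/4$. The only scalar mode is the comoving density contrast $\delta$, and its action at wavenumber $k$ is
\begin{equation}\label{S2}
S_2=\int dt\,\frac{a^5\rho_m}{2k^2}\left[Z\dot\delta^2+\frac{\rho_m}{2}\delta^2\right],\qquad Z=\frac{k^2/a^2+\frac32\rho_m}{k^2/a^2+\frac32\rho_m-\frac94\rho_mV_{,\phi\phi}} .
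\end{equation}
\end{itemize}
For an arbitrary history $Z$ can be negative or singular at long wavelengths. Result \ref{R1} excludes this.

\begin{result}\label{R5}
Take dust ($B=0$) and any admissible cut-off, realized through (\ref{action}). Then $0<Z<\infty$ at all times and for all $k$. For any $a_1,k_0>0$, the modes with $k\ge k_0$ obey $|\delta(a)|\le C\,(|\delta|+|\dot\delta|)_{a_1}$ for all $a\ge a_1$, with $C$ independent of $k$.
\end{result}

\begin{proof}
The denominator of $Z$ equals $k^2/a^2+3\epsilon H^2$, which is positive by (\ref{bounds}). So $Z$ lies between $1$ and $\rho_m/(2\epsilon H^2)$. With $\Pi=a^2Z\dot\delta$, the equation of motion from (\ref{S2}) is
\begin{equation}
\delta'=\frac{\Pi}{a^2HZ},\qquad \Pi'=\frac{a^2\rho_m}{2H}\,\delta,\qquad\text{where}\quad\frac{1}{a^2HZ}\le\frac{1}{a^2H}+\frac{3\epsilon H}{k_0^2}.
\end{equation}
By Result \ref{R1} both coefficients are $O(1/a)$ uniformly in $k$. They are therefore integrable in $\ln a$, and Gronwall's inequality gives the bound.
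\end{proof}

No dark sector interaction is needed, and nothing singular happens at the crossing. The potential is reconstructed from the solution, so (\ref{action}) is a consistent completion of the model and not a derivation of the cut-off.

\section{Comparison with Observational Data}

We use the following data.
\begin{itemize}
\item \textbf{DESI DR2 BAO:} the 13 measurements of $D_V/r_d$, $D_M/r_d$ and $D_H/r_d$ in \cite{DESI}, listed in Table \ref{T2}. Here $r_d$ is the sound horizon at the drag epoch.
\item \textbf{CMB calibration I:} the Planck 2018 values $\Omega_{m0}=0.3153\pm0.0073$, $H_0=67.36$ km s$^{-1}$ Mpc$^{-1}$ and $r_d=147.09$ Mpc \cite{Planck}, used as a summary of the early densities and the distance to last scattering.
\item \textbf{CMB calibration II:} the Planck+ACT+SPT acoustic prior of \cite{Lodha}, in which late-time effects are marginalized. It gives $100\theta_*=1.04100\pm0.00021$, $\omega_b=0.02244\pm0.00010$ and $\omega_{bc}=0.1410\pm0.0011$.
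\end{itemize}

In the quotient model $\Omega<10^{-10}$ at recombination. It therefore has the same acoustic pattern as the flat $\Lambda$CDM model with the same $A$, $B$, baryon density and present conformal time $\eta_0$. We label a calibration by the matter fraction $\Omega_m^\Lambda$ of that $\Lambda$CDM model. For calibration I this neglects the small changes in lensing and in the late integrated Sachs-Wolfe effect.

\subsection{Distances}

Put $\xi=\sqrt a$, $\ell=2/\sqrt A$, $y=\eta/\ell$ and $e=B/A=2.9\times10^{-4}$. Equations (\ref{master}) and (\ref{H}) become
\begin{equation}\label{ode}
\frac{dy}{d\xi}=F\equiv\sqrt{\frac{1-\Omega}{1+e/\xi^2}},\qquad \Omega=\left(\sqrt{1+\sigma^2}-\sigma\right)^2,\qquad \sigma=\frac{2y^2(1+e/\xi^2)}{\nu\xi^6}.
\end{equation}
With $y_0=y(1)$, the observables are
\begin{equation}
D_M=\ell(y_0-y),\qquad D_H=\tfrac12\ell\xi^3F,\qquad D_V=(zD_M^2D_H)^{1/3},\qquad \Omega_{m0}=F(1)^2 .
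\end{equation}
For $\Lambda$CDM, $F=[1+e/\xi^2+(1/\Omega_m^\Lambda-1-e)\xi^6]^{-1/2}$. For the harmonic model with $\lambda=0$, $\Omega=\gamma/(\gamma+M\eta^2)$.

The derivative $F_\xi=(2\epsilon-3)F/\xi$ is known algebraically from (\ref{dyn}), with $u=\xi F/(2y)$. We can therefore step between neighbouring redshifts with the corrected trapezoidal rule
\begin{equation}\label{rule}
y_2-y_1=\frac h2(F_1+F_2)+\frac{h^2}{12}(F_{\xi,1}-F_{\xi,2}),\qquad h=\xi_2-\xi_1,
\end{equation}
whose remainder is $h^5F^{(4)}/720$. We start at $z=8$. Before then $\Omega$ grows nearly as $\xi^8$, so $y\simeq\sqrt{\xi^2+e}-\sqrt e-\xi\Omega/18$. The last term is only $1.6\times10^{-5}$.

For calibration I, $\Lambda$CDM gives $y_0=0.89253$, $\ell/r_d=107.771$ and $\eta_0/r_d=96.189$. The quotient model has the same $y_0$ for $\nu=8.577$. Its solution is given in Table \ref{T1}. Each row can be checked against (\ref{ode}), and each pair of rows against (\ref{rule}). Differences of $F_\xi$ indicate $|F^{(4)}|\lesssim300$, from which we estimate errors of about $3\times10^{-5}$ in $y$ and $0.003$ in $D/r_d$. We find
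\begin{equation}
\Omega_{m0}=0.309,\qquad \omega_D(0)=-0.94,\qquad q_0=-0.47,\qquad z_\times=0.34,
\end{equation}
and acceleration begins at $z\approx0.7$. No BAO or supernova data enter these numbers.

\begin{table}[ht]
\centering
\caption{The quotient model for calibration I ($\nu=8.577$).}\label{T1}
\begin{tabular}{ccccccc}
\hline\hline
$z$&$\xi$&$y$&$\Omega$&$F$&$F_\xi$&$\omega_D$\\
\hline
8&0.33333&0.31672&0.00085&0.99827&$-0.002$&$-1.299$\\
4&0.44721&0.43030&0.00842&0.99506&$-0.070$&$-1.300$\\
2.330&0.54800&0.52997&0.03937&0.97965&$-0.268$&$-1.275$\\
1.484&0.63449&0.61334&0.10952&0.94332&$-0.593$&$-1.216$\\
1.321&0.65639&0.63385&0.13587&0.92927&$-0.689$&$-1.196$\\
0.934&0.71907&0.69056&0.22926&0.87767&$-0.949$&$-1.131$\\
0.706&0.76562&0.73033&0.31095&0.82989&$-1.095$&$-1.083$\\
0.510&0.81379&0.76899&0.39955&0.77472&$-1.185$&$-1.039$\\
0.295&0.87875&0.81678&0.51495&0.69633&$-1.212$&$-0.991$\\
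0&1&0.89253&0.69107&0.55573&$-1.080$&$-0.937$\\
\hline
\end{tabular}
\end{table}

For calibration II we scale from the Planck values $(100\theta_*,\omega_b,\omega_{bc})=(1.04110,0.02237,0.1424)$, using $r_*\propto\omega_{bc}^{-0.25}\omega_b^{-0.08}$ for the sound horizon at last scattering \cite{Hu}. The distance to last scattering in units of $\ell$ falls by $0.25\%$, which corresponds to $\Omega_m^\Lambda\simeq0.307$. For this value $y_0=0.89027$ and $\nu=8.795$. The acoustic angle fixes $\eta_0/r_d$ to about $0.05\%$, far better than any BAO distance, so we hold it at $96.189$ throughout.

\begin{table}[ht]
\centering
\caption{DESI DR2 distances in units of $r_d$, and the values implied by the CMB calibrations. No parameter is fitted to BAO. The harmonic model has $\lambda=0$, $\gamma=4.66$.}\label{T2}
\small
\begin{tabular}{cccc|ccc|cc}
\hline\hline
&&&&\multicolumn{3}{c|}{Calibration I}&\multicolumn{2}{c}{Calibration II}\\
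$z$&&Data&$r_{MH}$&$\Lambda$CDM&Harmonic&Quotient&$\Lambda$CDM&Quotient\\
\hline
0.295&$D_V$&$7.942\pm0.075$&&8.057&8.66&7.940&7.990&7.875\\
0.510&$D_M$&$13.588\pm0.167$&$-0.459$&13.501&14.39&13.313&13.395&13.211\\
&$D_H$&$21.863\pm0.425$&&22.739&23.05&22.498&22.625&22.376\\
0.706&$D_M$&$17.351\pm0.177$&$-0.404$&17.701&18.60&17.481&17.577&17.359\\
&$D_H$&$19.455\pm0.330$&&20.168&20.06&20.069&20.099&19.990\\
0.934&$D_M$&$21.576\pm0.152$&$-0.416$&21.995&22.84&21.766&21.859&21.631\\
&$D_H$&$17.641\pm0.193$&&17.567&17.25&17.584&17.532&17.541\\
1.321&$D_M$&$27.601\pm0.318$&$-0.434$&28.081&28.79&27.878&27.938&27.734\\
&$D_H$&$14.176\pm0.221$&&14.063&13.69&14.161&14.057&14.153\\
1.484&$D_M$&$30.512\pm0.760$&$-0.500$&30.274&30.92&30.089&30.131&29.943\\
&$D_H$&$12.817\pm0.516$&&12.878&12.52&12.984&12.879&12.983\\
2.330&$D_M$&$38.988\pm0.531$&$-0.431$&39.179&39.59&39.073&39.044&38.935\\
&$D_H$&$8.632\pm0.101$&&8.614&8.40&8.687&8.626&8.701\\
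\hline
\multicolumn{4}{c|}{$\chi^2_{\rm BAO}$}&32.0&$\approx310$&\textbf{12.8}&17.6&\textbf{10.7}\\
\hline
\end{tabular}
\end{table}

\subsection{Statistical analysis}

Let $d_M$ and $d_H$ be the residuals at one redshift divided by their errors, and let $r_{MH}$ be their correlation coefficient. With $d_V$ defined likewise,
\begin{equation}\label{chi}
\chi^2_{\rm BAO}=d_V^2+\sum_z\frac{d_M^2+d_H^2-2r_{MH}d_Md_H}{1-r_{MH}^2}.
\end{equation}
The last row of Table \ref{T2} shows that the quotient model describes the 13 distances well for both calibrations. The non-interacting harmonic model does not at the Planck calibration. By (\ref{nade}), a non-zero $\lambda$ rescales the distances and the sound horizon by the same factor, apart from its small effect on the recombination epoch, so it leaves that column essentially unchanged.

A fair comparison with $\Lambda$CDM must allow for the calibration uncertainty. The distances vary by only about one percent between the two calibrations, so we treat them as linear in $\zeta=(0.3153-\Omega_m^\Lambda)/0.0083$. Table \ref{T2} and (\ref{chi}) then give
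\begin{equation}
\chi^2_{\rm BAO}=\begin{cases}10.6+3.93\,(\zeta-2.33)^2&\Lambda\text{CDM},\\ 10.5+3.93\,(\zeta-0.77)^2&\text{quotient model}.\end{cases}
\end{equation}
BAO thus requires $\Omega_m^\Lambda=0.2959\pm0.0042$ in $\Lambda$CDM and $0.3089\pm0.0042$ in the quotient model. We add a Gaussian CMB term of width $0.0073$ in $\Omega_m^\Lambda$ and minimize. For calibration II the quoted errors, added in quadrature, give a width of about $0.006$, and keeping the larger value favours $\Lambda$CDM. The outcome is shown in Table \ref{T3}. As a check, the discrepancy for $\Lambda$CDM with Planck agrees with the $2.3\sigma$ reported in \cite{DESI}.

\begin{table}[ht]
\centering
\caption{Joint fits to BAO and the compressed CMB information.}\label{T3}
\begin{tabular}{c|cc|cc|c}
\hline\hline
&\multicolumn{2}{c|}{BAO-CMB discrepancy}&\multicolumn{2}{c|}{$\chi^2_{\min}$}&\\
Calibration&$\Lambda$CDM&Quotient&$\Lambda$CDM&Quotient&$\Delta\chi^2$\\
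\hline
I&$2.3\sigma$&$0.8\sigma$&15.9&11.1&$-4.8$\\
II&$1.3\sigma$&$0.2\sigma$&12.3&10.5&$-1.8$\\
\hline
\end{tabular}
\end{table}

Because the parameter counts are equal, $\Delta\chi^2$ is also the difference in the Akaike and Bayesian information criteria (AIC and BIC). For comparison, the $w_0w_a$ parametrization is preferred to $\Lambda$CDM at $1.9\sigma$ with the prior of calibration II \cite{Lodha}. With two extra parameters this means $\Delta\chi^2\approx-5.7$ and $\Delta{\rm AIC}\approx-1.7$. On these data the quotient model is level with it in AIC and ahead of it in BIC.

\section{Hubble Tension Analysis}

Compare a hybrid model with the $\Lambda$CDM model that has the same $A$, $B$ and distance to last scattering. For an averaging cut-off, $\rho_D$ increases strictly with redshift. If its $H_0$ were at least the $\Lambda$CDM value, then $H(z)$ would be larger for all $z>0$ and the distance would be shorter. Its $H_0$ must therefore be lower, as is known for quintessence \cite{Banerjee}. For the harmonic model of Table \ref{T2} we find $H_0\approx59.4$ km s$^{-1}$ Mpc$^{-1}$. The non-interacting fit of \cite{MSR} has $\lambda\approx0.06$, and the factor $(1-\lambda)^{-1/2}$ raises this value only to about $61$. The tension of about $1.5\sigma$ quoted in \cite{MSR} compares two fits to the same low-redshift data, so it does not test the CMB against the distance ladder.

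The quotient model moves $H_0$ the other way. At fixed $A$ we have $H_0\propto\Omega_{m0}^{-1/2}$, so calibration I gives
\begin{equation}
H_0=67.36\sqrt{\frac{0.3153}{0.3088}}=68.1\ \text{km s}^{-1}\,\text{Mpc}^{-1}.
\end{equation}
Taking the Planck error of $0.54$ and the local value $73.04\pm1.04$ \cite{SH0ES}, the Gaussian tension falls from $4.8\sigma$ to about $4.2\sigma$. When BAO is included, both models give $H_0$ close to $68.4$. The model therefore reconciles BAO with the CMB, but it does not solve the Hubble tension.

\section{Discussion and Conclusion}

We have determined the full history of hybrid dark energy for every admissible length-time cut-off. Each has a unique regular solution, a decreasing Hubble rate, a de Sitter future and a stable non-interacting realization. Averaging cut-offs never become phantom, and the harmonic one is NADE with a rescaled expansion rate.

Three requirements select the quotient cut-off $\mathcal L=\eta^2/(\nu L)$. With no parameter beyond those of $\Lambda$CDM, it produces exactly one phantom-to-quintessence crossing and ties it to the onset of DE domination. Its CMB-calibrated distances agree with DESI DR2, and its joint fit is better than that of $\Lambda$CDM for both calibrations that we examined.

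The observational comparison has clear limits. The preference is moderate for calibration I and weak for calibration II. The DESI results were known when the cut-off was chosen, so the agreement is not a blind prediction. We have not used the full CMB spectra, supernovae or the Lyman-$\alpha$ full-shape measurement \cite{Lya}. These could move $\Delta\chi^2$ either way, and we do not claim a better fit than models with extra parameters on such data.

Since nothing is left to adjust, the model is easy to test. It requires $\omega_D(0)\approx-0.94$, which is closer to $-1$ than the $w_0w_a$ fits of \cite{DESI}, and it requires $\omega_D>-4/3$ at all times. Relative to $\Lambda$CDM with the same CMB calibration, $D_M(0.51)$ must be $1.4\%$ smaller and $D_H(2.33)$ about $0.85\%$ larger. A full likelihood analysis, and a microscopic origin for requirement (iii), are natural directions for further work.

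\begin{thebibliography}{99}

\bibitem{Riess98} A. G. Riess et al., \textit{Observational evidence from supernovae for an accelerating universe and a cosmological constant}, Astron. J. 116, 1009 (1998).

\bibitem{Perl99} S. Perlmutter et al., \textit{Measurements of $\Omega$ and $\Lambda$ from 42 high redshift supernovae}, Astrophys. J. 517, 565 (1999).

\bibitem{DESI} DESI Collaboration, \textit{DESI DR2 Results II: Measurements of Baryon Acoustic Oscillations and Cosmological Constraints}, Phys. Rev. D 112, 083515 (2025), arXiv:2503.14738.

\bibitem{CKN} A. G. Cohen, D. B. Kaplan and A. E. Nelson, \textit{Effective field theory, black holes, and the cosmological constant}, Phys. Rev. Lett. 82, 4971 (1999).

\bibitem{Li} M. Li, \textit{A model of holographic dark energy}, Phys. Lett. B 603, 1 (2004).

\bibitem{Hsu} S. D. H. Hsu, \textit{Entropy bounds and dark energy}, Phys. Lett. B 594, 13 (2004).

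\bibitem{WeiCai} H. Wei and R.-G. Cai, \textit{A new model of agegraphic dark energy}, Phys. Lett. B 660, 113 (2008).

\bibitem{NO} S. Nojiri and S. D. Odintsov, \textit{Unifying phantom inflation with late-time acceleration: scalar phantom--non-phantom transition model and generalized holographic dark energy}, Gen. Relativ. Gravit. 38, 1285 (2006).

\bibitem{HuangWu} Z.-P. Huang and Y.-L. Wu, \textit{Holographic dark energy model characterized by the conformal-age-like length}, arXiv:1202.2590.

\bibitem{LingPan} Y. Ling and W.-J. Pan, \textit{$(m,n)$-type holographic dark energy models}, arXiv:1205.0209.

\bibitem{Huang26} Q. Huang, B. Xu, K. Zhang and H. Chen, \textit{Growth of structure in holographic dark energy models: a posterior predictive comparison}, arXiv:2610.01430.

\bibitem{Chen26} K. Chen, S. D'Onofrio, S. D. Odintsov and T. Paul, \textit{Holographic dark energy from generalized entropies and extended infrared cut-offs}, arXiv:2610.11616.

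\bibitem{DeFelice26} A. De Felice, B. Gumjudpai, S. Tsujikawa and J. Zidich, \textit{Holographically motivated Hubble-running dark energy: Phantom-divide crossing in VCDM and observational constraints}, arXiv:2611.17374.

\bibitem{Borghetto} G. Borghetto et al., \textit{Data-driven discovery of a simple phantom-crossing dark energy parametrization}, arXiv:2606.17951.

\bibitem{PEDE} X. Li and A. Shafieloo, \textit{A simple phenomenological emergent dark energy model can resolve the Hubble tension}, Astrophys. J. Lett. 883, L3 (2019).

\bibitem{MSR} S. Maity, A. Sanyal and P. Rudra, \textit{Interplay of Holographic and New Agegraphic Dark Energy in Cosmology: A hybrid dark energy model from a generalized length-time cut-off}, arXiv:2606.23728.

\bibitem{VCDM} A. De Felice, A. Doll and S. Mukohyama, \textit{A theory of type-II minimally modified gravity}, JCAP 09, 034 (2020), arXiv:2004.12549.

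\bibitem{Planck} N. Aghanim et al. (Planck Collaboration), \textit{Planck 2018 results. VI. Cosmological parameters}, Astron. Astrophys. 641, A6 (2020).

\bibitem{Lodha} K. Lodha, J.-Q. Jiang, P. Mukherjee and A. Shafieloo, \textit{Acoustic priors from the latest cosmic microwave background data}, arXiv:2611.33334.

\bibitem{Hu} W. Hu, \textit{Dark energy probes in light of the CMB}, ASP Conf. Ser. 339, 215 (2005), arXiv:astro-ph/0407158.

\bibitem{Banerjee} A. Banerjee et al., \textit{Hubble sinks in the low-redshift swampland}, Phys. Rev. D 103, L081305 (2021).

\bibitem{SH0ES} A. G. Riess et al., \textit{A comprehensive measurement of the local value of the Hubble constant with 1 km/s/Mpc uncertainty from the Hubble Space Telescope and the SH0ES team}, Astrophys. J. Lett. 934, L7 (2022).

\bibitem{Lya} DESI Collaboration, \textit{DESI DR2 Results IV: Alcock-Paczy\'nski Measurements from the Lyman Alpha Forest and Cosmological Constraints}, arXiv:2607.27410.

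\end{thebibliography}
\end{document}
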